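\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\iu}{\mathrm{i}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathbb X}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fz}{\mathfrak z}
\newcommand{\mc}{\mathcal}
\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sE}{\mathsf E}
\newcommand{\bU}{\mathbf U}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Twisted Fourier expansions in rank one]{Fourier expansions with non-unitary twists in rank one, and their critical height}
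\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We establish Fourier expansions of vector-valued Laplace eigenfunctions that are twist-periodic under a horospherical lattice, on every rank one symmetric space of non-compact type and for every finite-dimensional twist. We identify all terms explicitly and determine their growth. For the hyperbolic plane such an expansion is due to Fedosova, Pohl and Rowlett, and it converges everywhere. In general the expansion converges above an explicit critical height and is Abel summable everywhere. We prove that this height is optimal, even for automorphic functions of lattices. It is positive exactly when the space is not real hyperbolic and the twist has an eigenvalue off the unit circle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Fourier expansion along horospheres is the basic tool for studying an automorphic function near a cusp. If the function transforms by a non-unitary representation, then it is not periodic, and orthogonality is lost. Fedosova, Pohl and Rowlett~\cite{FPR} nevertheless found the expansion of all Laplace eigenfunctions on the hyperbolic plane with $f(z+1)=Af(z)$, for any matrix~$A$. They raised the problem of obtaining such expansions on much more general spaces.

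We solve this problem for all rank one symmetric spaces of non-compact type. One would like the expansion to converge on the whole space, as it does on the plane. This turns out to be false, and we determine exactly where convergence holds.

\subsection{Main results}
Let $\fv$ and $\fz$ be Euclidean spaces of dimensions $p\ge1$ and $q\ge0$, with a skew bracket $\fv\times\fv\to\fz$ of Heisenberg type. Thus the maps $J_\lambda$, $\lambda\in\fz$, defined by $\ip{J_\lambda x}{x'}=\ip{\lambda}{[x,x']}$, satisfy $J_\lambda^2=-|\lambda|^2$. If $q>0$, then $p=2m$ is even. Let $N=\fv\times\fz$ be the group with product
\[
(x,t)(x',t')=\bigl(x+x',\,t+t'+\tfrac12[x,x']\bigr).
\]
Let $X_i$ and $Z_j$ be the left-invariant vector fields given by orthonormal bases $(e_i)$ of $\fv$ and of $\fz$, and set $\sS=-\sum X_i^2$ and $\sT=-\sum Z_j^2$. We give $\X=N\times\R_{>0}$ the metric with orthonormal frame $y\partial_y$, $yX_i$, $\frac12y^2Z_j$. Its Laplacian is
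\[
\Delta=-(y\partial_y)^2+2\varrho\,y\partial_y+y^2\sS+\tfrac14y^4\sT,\qquad \varrho=\tfrac p2+q .
\]
The case $q=0$ gives the real hyperbolic spaces. The complex, quaternionic and octonionic ones occur with $q=1,3,7$~\cite{CDKR}. The remaining cases are the non-symmetric Damek--Ricci spaces, which we also allow.

Let $\Lambda\subset N$ be a lattice, with elements $\gamma=(x_\gamma,t_\gamma)$. Let $\chi\colon\Lambda\to\GL(V)$ be any representation on a complex vector space of dimension $d<\infty$. Non-invertible twists reduce to this case; see Section~\ref{s:red}. We denote by $\mc E_s(\Lambda,\chi)$ the space of smooth maps $f\colon\X\to V$ with
\[
\Delta f=s(2\varrho-s)f,\qquad f(\gamma n,y)=\chi(\gamma)f(n,y)\quad(\gamma\in\Lambda).
\]
No growth condition is imposed. We put $\nu=s-\varrho$ and assume, without loss of generality, that $\Rea\nu\ge0$.

The role of Jordan blocks is played by the indecomposable summands of $\chi$. Suppose that $\chi$ is indecomposable. By Lemma~\ref{l:block} there is $\xi\in\fv$ such that all eigenvalues of $\chi(\gamma)$ have modulus $e^{\ip\xi{x_\gamma}}$. Each $t$ in the center $\Lambda_\fz=\Lambda\cap\fz$ acts with a single eigenvalue $\psi(t)$. Set
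\[
\mc F=\{\lambda\in\fz\setminus\{0\}: e^{\iu\ip\lambda t}=\psi(t)\text{ for all }t\in\Lambda_\fz\}.
\]
If $\psi=1$, then every $\chi(\gamma)$ has a single eigenvalue. We then let $\mc A$ be the set of $\alpha\in\fv\otimes\C$ for which this eigenvalue is $e^{\iu\ip\alpha{x_\gamma}}$ for all $\gamma$. Here the inner product is extended bilinearly. If $\psi\ne1$, then $\mc A=\emptyset$. The Fourier terms are indexed by $\mc I=\mc A\sqcup(\mc F\times\N_0)$. We call those indexed by $\mc A$ \emph{abelian}. The \emph{critical height} is
\begin{equation}\label{e:crit}
y_*=\frac{2|\xi|}{b_*},\qquad b_*=\min_{\lambda\in\mc F}|\lambda|,
\end{equation}
with $y_*=0$ if $q=0$.

\begin{thm}[Fourier expansion; coarse statement]\label{t:main}
Let $\chi$ be indecomposable. Every $f\in\mc E_s(\Lambda,\chi)$ has a unique expansion
\begin{equation}\label{e:exp}
f(\cdot,y)=\sum_{\iota\in\mc I}\bigl(\bU_\iota^+(y)\Theta_\iota^++\bU_\iota^-(y)\Theta_\iota^-\bigr),\qquad \Theta^\pm_\iota\in\mc T_\iota,
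\end{equation}
that converges absolutely and locally uniformly on $\{y>y_*\}$. Here $\mc T_\iota$ is an explicit finite-dimensional space of exponential polynomials or theta series on $N$. The endomorphisms $\bU^\pm_\iota(y)$ of $\mc T_\iota$ are given explicitly by Whittaker functions, Bessel functions, or powers and logarithms. The series is Abel summable to $f$ on all of $\X$.
\end{thm}

The formulas are in Section~\ref{s:obj}, and Theorem~\ref{t:refined} is the refined statement. For arbitrary $\chi$, the expansion is the direct sum of the expansions for the indecomposable summands, and $y_*$ denotes the largest of their critical heights.

\begin{thm}[Optimality]\label{t:sharp}
Suppose $y_*>0$. Let $s$ be arbitrary and let $D\subset N\times(0,y_*]$ be countable. There is $f\in\mc E_s(\Lambda,\chi)$ whose Fourier terms are unbounded at each point of a dense $G_\delta$ subset of $N\times(0,y_*]$ containing $D$. Moreover, $f$ can be chosen to decay like $e^{-cy^2}$ as $y\to\infty$, for some $c>0$.
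\end{thm}

Thus the set on which all expansions converge is exactly the open horoball $\{y>y_*\}$. It is all of $\X$ if and only if $q=0$ or all eigenvalues of all $\chi(\gamma)$ have modulus one.

Invariance under a full lattice does not improve the convergence. In the next two theorems, $\|\cdot\|$ may be read as the supremum over a compact fundamental set for $\Lambda$ in $N$.

\begin{thm}[Optimality for automorphic functions]\label{t:auto}
Let $\X$ be symmetric and let $\Gamma$ be a lattice of isometries with a cusp at $y=\infty$. Let $\chi\colon\Gamma\to\GL(V)$ be a representation whose restriction to $\Lambda=\Gamma\cap N$ has critical height $y_*>0$. Let $\mc E_s(\Gamma,\chi)$ be the Fr\'echet space of $(\Gamma,\chi)$-automorphic eigenfunctions. For all $f$ in a dense $G_\delta$ subset of $\mc E_s(\Gamma,\chi)$, the Fourier terms $f_\iota$ satisfy
\[
\sup_\iota\|f_\iota(\cdot,y)\|=\infty\qquad\text{for every }y\in(0,y_*].
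\]
\end{thm}

As in~\cite{FPR}, automorphic functions are subject to no growth condition here. We make no such claim for automorphic forms of moderate growth.

Finally, we call $\alpha\in\mc A$ \emph{exceptional} if $\ip\alpha\alpha\in(-\infty,0]$. Only finitely many indices are exceptional.

\begin{thm}[Growth behavior]\label{t:growth}
Let $\chi$ be indecomposable and $f\in\mc E_s(\Lambda,\chi)$. The following are equivalent, as $y\to\infty$:
\begin{enumerate}
\item[(a)] $\|f(\cdot,y)\|=O(e^{\varepsilon y})$ for every $\varepsilon>0$;
\item[(b)] $\|f(\cdot,y)\|$ grows at most polynomially;
\item[(c)] $\Theta^+_\iota=0$ for every non-exceptional $\iota\in\mc I$.
\end{enumerate}
In this case the non-exceptional abelian terms sum to $O(e^{-cy})$ for every $c$ less than the minimum of $\Rea\sqrt{\ip\alpha\alpha}$ over their indices. The non-abelian terms sum to $O(e^{-cy^2})$ for every $c<b_*/4$.
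\end{thm}

\subsection{Motivation and mathematical context}

\subsubsection{Previous results on Fourier expansions}
The closest earlier work is~\cite{FPR}, which is the case $p=1$, $q=0$; see also the recent survey~\cite{Pohl}. We take from it the periodization by a real power of the twist. Expansions of twisted Eisenstein series on the plane appear in~\cite{FP}. Parameter derivatives of Whittaker functions occur for higher order Maass forms in~\cite{BD}. In the untwisted case, expansions in theta series and Whittaker functions are well known; see~\cite{BKNPP,BM} for $\mathrm{SU}(2,1)$. We know of no earlier treatment of arbitrary twists in higher dimensions.

\subsubsection{Compatibility with the hyperbolic plane}
For $p=1$, $q=0$ and a Jordan block $A$, all terms are abelian and $y_*=0$. Formula~\eqref{e:bessel} below becomes $y^{1/2}I_\nu(y\sA)$ and $y^{1/2}K_\nu(y\sA)$, with $\sA=\pm(2\pi n-\iu\log A)$. Expanding in the nilpotent part of $\sA$ produces the derivatives of Bessel functions found in~\cite{FPR}. The zeroth term and its resonant spectral parameters are covered by~\eqref{e:power}.

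\subsubsection{Lattices with positive critical height}
In Hirzebruch's example~\cite{Hir}, the complement of four disjoint elliptic curves in the one-point blow-up of an abelian surface is a quotient of the complex hyperbolic plane by a lattice $\Gamma$. This lattice maps onto the fundamental group $\Z^4$ of the abelian surface, and each cusp group has an image of rank two. Positive characters of $\Z^4$ therefore give one-dimensional twists with arbitrarily large $y_*$.

\subsubsection{Related methods}
Laguerre kernels for the spectral projections of $\sS$ are classical~\cite{Str}. Extension from the boundary on these spaces is studied in~\cite{RT}. Formula~\eqref{e:bessel} is in the spirit of Tricomi's Bessel expansions of confluent hypergeometric functions.

The critical height has relatives in non-self-adjoint spectral theory. Mityagin, Siegl and Viola~\cite{MSV} showed that the spectral projections of the complex shifted harmonic oscillator grow like $e^{c\sqrt k}$. For the rotated oscillator, Davies and Kuijlaars~\cite{DK} determined a critical time for the convergence of the heat expansion. We do not use these results, but the mechanism here is similar.

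\subsection{Survey of proofs and organization}
Section~\ref{s:obj} contains the explicit formulas, and Section~\ref{s:red} describes indecomposable twists. In Section~\ref{s:per} we construct projections onto the spaces $\mc T_\iota$. For $\iota=(\lambda,k)$ their norms are at most about $e^{2|\xi|\mu/|\lambda|}$, where $\mu^2$ is the eigenvalue of $\sS$. The differential equation in $y$, studied in Section~\ref{s:ode}, gains a factor of about $e^{-\mu y}$. Comparing the two rates gives~\eqref{e:crit} and the convergence in Section~\ref{s:conv}. Section~\ref{s:growth} treats growth. In Section~\ref{s:div} we evaluate the generating function of the projections near $-1$ to obtain matching lower bounds, and we deduce Theorems~\ref{t:sharp} and~\ref{t:auto}.

\section{Essential objects and the refined statement of Theorem~\ref{t:main}}\label{s:obj}

\subsection{General notation}
We use the basic facts on nilpotent lattices from~\cite[Chapter~II]{Rag}. The group $\Lambda_\fz$ is a lattice in $\fz$, and $\Lambda_\fv=\{x_\gamma:\gamma\in\Lambda\}$ is a lattice in $\fv$. The commutators $(0,[x_\gamma,x_{\gamma'}])$ generate a subgroup of finite index in $\Lambda_\fz$.

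A holomorphic function of an endomorphism with a single eigenvalue is defined by its Taylor series at that eigenvalue. Identities between holomorphic functions remain valid under this substitution. By ellipticity, locally uniform limits of eigenfunctions are eigenfunctions. The letters $C,c$ denote positive constants that may change from line to line.

\subsection{Indecomposable twists}
From now on $\chi$ is indecomposable, unless stated otherwise. The following lemma is proved in Section~\ref{s:red}.

\begin{lemma}\label{l:block}
There are $\xi\in\fv$, a unipotent representation $U$ of $N$ on $V$, and a representation $\sigma$ of $\Lambda$ commuting with $U(N)$, such that
\[
\chi(\gamma)=R(\gamma)\sigma(\gamma),\qquad R(x,t)=e^{\ip\xi x}U(x,t).
\]
The representation $\sigma$ is unitary for some inner product on $V$. On $\Lambda_\fz$ it is a character $\psi$ of finite order. If $\psi=1$, then $\sigma$ is scalar.
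\end{lemma}

We write $U(0,t)=e^{\iu\ip\sE t}$. The components $\sE_j$ of $\sE$ are nilpotent and commute with each other, with $U$ and with $\chi$. We have
\begin{equation}\label{e:R}
|R(x,0)|\le C(1+|x|)^de^{\ip\xi x}.
\end{equation}
Let $\mc C$ be the Banach space of continuous maps $F\colon N\to V$ with $F(\gamma n)=\chi(\gamma)F(n)$. The \emph{periodization} $\tilde F=R^{-1}F$ satisfies $\tilde F(\gamma n)=\sigma(\gamma)\tilde F(n)$. We use the norm $\|F\|=\sup_N|\tilde F|$, which is equivalent to the one in the introduction.

\subsection{The spaces $\mc T_\iota$}
For $\alpha\in\mc A$ we set
\[
\mc T_\alpha=\{(x,t)\mapsto e^{\iu\ip\alpha x}U(x,t)v:\ v\in V\}\cong V,\qquad \mu_\alpha=|\Rea\alpha|.
\]
On this space,
\begin{equation}\label{e:STab}
\sS=\sum_i\bigl(\alpha_i-\iu\,dU(e_i)\bigr)^2,\qquad \sT=\sum_j\sE_j^2 .
\end{equation}
These operators commute. The only eigenvalue of $\sS$ is $\ip\alpha\alpha$, and $\sT$ is nilpotent.

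For $\lambda\in\mc F$ we write $b=|\lambda|$ and let
\[
\sB=\Bigl(\sum_j(\lambda_j+\sE_j)^2\Bigr)^{1/2}
\]
be the square root with eigenvalue $b$. By the binomial series, $\sB-b$ is a polynomial in the $\sE_j$ without constant term, whose coefficients are bounded uniformly in $\lambda\in\mc F$.

Let $\varphi$ be a function of Gaussian decay on $\fv$, with values in the unital algebra generated by the $\sE_j$. We put $\varphi^\lambda(x,t)=e^{\iu\ip{\lambda+\sE}t}\varphi(x)$. For $n'\in N$ and $v\in V$ we define the theta series
\[
\vartheta[\varphi;n',v](n)=\sum_{\gamma\in\Lambda/\Lambda_\fz}\varphi^\lambda\bigl((\gamma n')^{-1}n\bigr)\chi(\gamma)v .
\]
It is well defined, converges by~\eqref{e:R}, and belongs to $\mc C$. With the Laguerre polynomials $L_k^{m-1}$, set
\[
\varphi_k(x)=\Bigl(\frac\sB{2\pi}\Bigr)^mL_k^{m-1}\bigl(\tfrac12\sB|x|^2\bigr)e^{-\sB|x|^2/4}.
\]
We let $\mc T_{\lambda,k}$ be the span of all $\vartheta[\varphi_k;n',v]$, and $\mu_{\lambda,k}=\sqrt{(2k+m)b}$. We shall see that on $\mc T_{\lambda,k}$,
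\begin{equation}\label{e:STnab}
\sS=(2k+m)\sB,\qquad \sT=\sB^2 .
\end{equation}
The number of $\iota\in\mc I$ with $\mu_\iota\le M$ grows polynomially in $M$.

\subsection{The $y$-dependent coefficient functions}
There are three cases.

\subsubsection{Non-abelian terms}
For $\iota=(\lambda,k)$ and $\kappa=-k-\frac m2$ we use the Whittaker functions:
\begin{equation}\label{e:whit}
\bU^+_\iota(y)=y^{\varrho-1}M_{\kappa,\nu/2}\bigl(\tfrac12y^2\sB\bigr),\qquad
\bU^-_\iota(y)=y^{\varrho-1}W_{\kappa,\nu/2}\bigl(\tfrac12y^2\sB\bigr).
\end{equation}

\subsubsection{Abelian terms with $\ip\alpha\alpha\ne0$}
Let $\sA$ be the square root of $\sS$ whose single eigenvalue has argument in $(-\frac\pi2,\frac\pi2]$. Since $\sT$ is nilpotent,
\[
h(u)=\sum_lh_lu^l=(1-\sT u^2)^{-(\nu+1)/2}\exp\Bigl(-\sS\sum_{j\ge1}\frac{\sT^ju^{2j+1}}{2j+1}\Bigr)
\]
is a polynomial in $u$. It equals $1$ if $q=0$. We set
\begin{equation}\label{e:bessel}
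\begin{aligned}
\bU^+_\alpha(y)&=y^\varrho\sum_lh_l\,(-y/2)^l\sA^{-l}I_{\nu+l}(y\sA),\\
\bU^-_\alpha(y)&=y^\varrho\sum_lh_l\,(y/2)^l\sA^{-l}K_{\nu+l}(y\sA).
\end{aligned}
\end{equation}

\subsubsection{Abelian terms with $\ip\alpha\alpha=0$}
Define $c_{-1}=0$, $c_0=1$ and, for $j\ge1$,
\[
\bigl((\eta+2j)^2-\nu^2\bigr)c_j(\eta)=\sS c_{j-1}(\eta)+\tfrac14\sT c_{j-2}(\eta).
\]
As $\sS$ and $\sT$ are nilpotent, $c_j=0$ for large $j$. Integrating over a circle that encloses all poles, we set
\begin{equation}\label{e:power}
\bU^\pm_\alpha(y)=\frac{y^\varrho}{2\pi\iu}\oint\frac{\eta^{(1\pm1)/2}}{\eta^2-\nu^2}\sum_{j\ge0}c_j(\eta)y^{\eta+2j}\,d\eta .
\end{equation}
The poles are at most double, and simple unless $\nu\in\Z$. So these are finite combinations of powers $y^{\varrho\pm\nu+2l}$ and, if $\nu\in\Z$, of their products with $\log y$.

\subsection{Refined statement}

\begin{thm}[Fourier expansion; refined statement]\label{t:refined}\leavevmode
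\begin{enumerate}
\item[(i)] There are bounded, mutually annihilating projections $P_\iota\colon\mc C\to\mc T_\iota$. We have $\dim\mc T_\alpha=d$ and
\[
\dim\mc T_{\lambda,k}=d\,\vol(\fv/\Lambda_\fv)\Bigl(\frac{|\lambda|}{2\pi}\Bigr)^m\binom{k+m-1}{k}.
\]
\item[(ii)] For $f\in\mc E_s(\Lambda,\chi)$, the term $f_\iota(\cdot,y)=P_\iota f(\cdot,y)$ equals $\bU^+_\iota(y)\Theta^+_\iota+\bU^-_\iota(y)\Theta^-_\iota$ for unique $\Theta_\iota^\pm\in\mc T_\iota$. Every function of this form lies in $\mc E_s(\Lambda,\chi)$.
\item[(iii)] The series $\sum_\iota\|f_\iota(\cdot,y)\|$ converges locally uniformly for $y>y_*$, and there $f=\sum_\iota f_\iota$.
\item[(iv)] For $0<r<1$, the series $\sum_\alpha f_\alpha+\sum_{\lambda,k}r^kf_{\lambda,k}$ converges absolutely and locally uniformly on $\X$. It tends to $f$ locally uniformly as $r\to1$.
\item[(v)] Conversely, let $y_0\ge0$, and let functions $f_\iota$ of the form in \textup{(ii)} satisfy $\sup_\iota\|f_\iota(\cdot,y)\|<\infty$ for every $y>y_0$. Then their sum converges on $\{y>y_0\}$ to a twist-periodic eigenfunction with these Fourier terms.
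\end{enumerate}
\end{thm}

If $y_*=0$, then (iii) and (v) parametrize $\mc E_s(\Lambda,\chi)$ completely. The uniqueness in Theorem~\ref{t:main} follows by applying $P_\iota$ to~\eqref{e:exp}.

\section{Reduction to indecomposable twists}\label{s:red}

Suppose only that $f(\gamma n,y)=A_\gamma f(n,y)$ for $\gamma$ in a generating set of $\Lambda$, with arbitrary endomorphisms $A_\gamma$. Each $A_\gamma$ maps the span of the values of $f$ onto itself. On this span the $A_\gamma$ are therefore invertible and satisfy the relations of $\Lambda$. So it suffices to consider representations, and by linearity indecomposable ones.

\begin{proof}[Proof of Lemma~\ref{l:block}]
By indecomposability, every endomorphism commuting with $\chi$ has a single eigenvalue. This defines the character $\psi$ of $\Lambda_\fz$. Commutators have determinant one, so $\psi^d=1$ on a subgroup of finite index. Hence $\psi$ has finite order $e$.

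Let $\Lambda'=\{\gamma:x_\gamma\in e\Lambda_\fv\}$, a normal subgroup of finite index. The commutator of $\gamma\in\Lambda'$ with any element of $\Lambda$ is an $e$-th power in $\Lambda_\fz$, so it acts unipotently. Thus the semisimple part of $\chi(\gamma)$ commutes with $\chi$, and it is a scalar $\theta(\gamma)$. The commutators of $\Lambda'$ are central and unipotent, so all irreducible subquotients of $\chi|_{\Lambda'}$ are one-dimensional. Hence $\theta$ is a character, and $\theta^{-1}\chi|_{\Lambda'}$ is unipotent.

By Malcev's theorem~\cite[Chapter~II]{Rag}, $\theta^{-1}\chi|_{\Lambda'}$ extends uniquely to a unipotent representation $U$ of $N$. Uniqueness gives $\chi(\gamma)U(n)\chi(\gamma)^{-1}=U(\gamma n\gamma^{-1})$ for all $\gamma\in\Lambda$. So $\gamma\mapsto U(\gamma)^{-1}\chi(\gamma)$ commutes with $U(N)$ and is a representation.

Since $|\psi|=1$, we have $|\theta(\gamma)|=e^{\ip\xi{x_\gamma}}$ for some $\xi\in\fv$. Then $\sigma=R^{-1}\chi$ acts on $\Lambda'$ by scalars of modulus one. It is therefore bounded and unitarizable. If $\psi=1$, then $\Lambda'=\Lambda$.
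\end{proof}

\section{Periodization and projections}\label{s:per}

For $\lambda\in\mc F$, and also for $\lambda=0$ if $\psi=1$, put
\[
\Pi_\lambda F(n)=\frac1{\vol(\fz/\Lambda_\fz)}\int_{\fz/\Lambda_\fz}e^{-\iu\ip{\lambda+\sE}t}F(n(0,t))\,dt .
\]
In terms of $\tilde F$ this is an ordinary Fourier coefficient in $t$. So $\Pi_\lambda$ is a projection of norm at most one onto
\[
\mc C_\lambda=\{F\in\mc C:F(n(0,t))=e^{\iu\ip{\lambda+\sE}t}F(n)\}.
\]
These projections commute with $\sS$ and $\sT$, and they determine $F$.

For $F\in\mc C_0$, the function $\tilde F$ depends only on $x$. It has an ordinary Fourier series with frequencies $\Rea\alpha$, $\alpha\in\mc A$. Its terms define projections $P_\alpha\colon\mc C\to\mc T_\alpha$ of norm at most one. They commute with $\sS$ and $\sT$, which act on such $\tilde F$ with constant coefficients.

Now let $\lambda\in\mc F$. For complex $r$ with $|r|<1$, put $w=(1+r)/(1-r)$. The Laguerre generating function reads
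\begin{equation}\label{e:gen}
g_r(x):=\sum_{k\ge0}r^k\varphi_k(x)=\Bigl(\frac{\sB}{2\pi(1-r)}\Bigr)^me^{-w\sB|x|^2/4}.
\end{equation}
For $F\in\mc C_\lambda$ we define
\[
G_rF(n)=\int_\fv g_r(x)F(n(x,0))\,dx,\qquad P_{\lambda,k}F(n)=\int_\fv\varphi_k(x)F(n(x,0))\,dx .
\]
We extend both operators to $\mc C$ by composing with $\Pi_\lambda$. The family $G_r$ is holomorphic in $r$, and $G_r=\sum_kr^kP_{\lambda,k}$. Since $\varphi_k$ is even, a change of variables and unfolding give
\begin{equation}\label{e:kernel}
P_{\lambda,k}F=\frac1{\vol(\fz/\Lambda_\fz)}\int_{\Lambda\backslash N}\vartheta[\varphi_k;n',F(n')]\,dn' .
\end{equation}

\begin{prop}\label{p:norm}
The $G_r$ with $0\le r<1$ are uniformly bounded, and $G_rF\to F$ as $r\to1$ for each $F\in\mc C_\lambda$. With $\mu=\mu_{\lambda,k}$ and $C$ independent of $\lambda$ and $k$,
\begin{equation}\label{e:norm}
\|P_{\lambda,k}\|\le C(1+\mu)^C\exp\bigl(2|\xi|\mu/|\lambda|\bigr).
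\end{equation}
\end{prop}

\begin{proof}
The periodization of $G_rF$ is $\int g_r(x)R(x,0)\tilde F(n(x,0))\,dx$. Expanding~\eqref{e:gen} in $\sB-b$ and using~\eqref{e:R}, we bound the kernel $g_r(x)R(x,0)$ by
\[
C\,b^m|1-r|^{-m}(1+|w||x|^2)^d(1+|x|)^d\exp\bigl(\ip\xi x-\tfrac14b|x|^2\Rea w\bigr).
\]
For $0\le r<1$ we have $w\ge(1-r)^{-1}$. These bounds then have uniformly bounded integrals and concentrate at $0$ as $r\to1$. Since $\int g_r=(2/(1+r))^m\to1$, the first assertion follows.

Now let $|r|=e^{-\tau}$, with $\tau$ in a bounded subset of $\R_{>0}$. Then $\Rea w\ge\tanh(\tau/2)$ and $|w|\le\coth(\tau/2)\le1+2/\tau$. Completing the square yields
\[
\|G_r\|\le Cb^m\tau^{-C}\exp\bigl(2|\xi|^2/(b\tau)\bigr).
\]
Cauchy's estimate bounds $\|P_{\lambda,k}\|$ by $e^{k\tau}$ times this. Choose $\tau=2|\xi|/\mu+1/(2k+m)$. Then
\[
k\tau\le|\xi|\mu/b+\tfrac12,\qquad 2|\xi|^2/(b\tau)\le|\xi|\mu/b .
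\]
As $b$ and $1/\tau$ are $O(\mu^2)$, this proves~\eqref{e:norm}.
\end{proof}

\begin{prop}\label{p:proj}
Theorem~\ref{t:refined}\textup{(i)} and~\eqref{e:STnab} hold. The $P_\iota$ commute with $\sS$ and $\sT$. If $P_\iota F=0$ for all $\iota$, then $F=0$.
\end{prop}

\begin{proof}
Fix $\lambda\in\mc F$ and write $P_k=P_{\lambda,k}$. On $\mc C_\lambda$ we have $\sT=\sB^2$. Substituting $\lambda+\sE$ for $\lambda$ in $J_\lambda$ gives a skew matrix $J$ with $J^2=-\sB^2$. On functions $e^{\iu\ip{\lambda+\sE}t}\phi(x)$, the operator $\sS$ acts on $\phi$ as
\[
-\nabla^2-\iu\ip{Jx}{\nabla}+\tfrac14\sB^2|x|^2 .
\]
The middle term is divergence free and kills radial functions. Laguerre's equation gives $(-\nabla^2+\frac14\sB^2|x|^2)\varphi_k=(2k+m)\sB\varphi_k$. By left invariance, each $\vartheta[\varphi_k;n',v]$ satisfies~\eqref{e:STnab}. By~\eqref{e:kernel}, and by integration by parts in the definition of $P_k$,
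\[
\sS P_k=(2k+m)\sB P_k=P_k\sS .
\]
If $F\in\mc C_\lambda$ is smooth and $\sS F=(2k+m)\sB F$, it follows that $P_lF=0$ for $l\ne k$. Then $G_rF=r^kP_kF$, and letting $r\to1$ gives $F=P_kF$. So the $P_k$ are mutually annihilating projections. By~\eqref{e:kernel} they are compact, hence of finite rank, and their ranges are the $\mc T_{\lambda,k}$. If all $P_kF$ vanish, then $\Pi_\lambda F=\lim G_rF=0$. Together with the abelian case, this proves the last assertion.

The rank of $P_k$ is its trace, which is the integral of the kernel in~\eqref{e:kernel} over the diagonal. We have $n^{-1}\gamma^{-1}n=(-x_\gamma,-t_\gamma-[x_\gamma,x])$. The $\sE_j$ are nilpotent and commute with $\chi(\gamma)$, so they may be replaced by $0$ in the trace. Thus $\gamma$ contributes a multiple of
\[
\tr\chi(\gamma)\int e^{-\iu\ip\lambda{[x_\gamma,x]}}\,dx,
\]
where the integral is over a fundamental domain for $\Lambda_\fv$. If $\tr\chi(\gamma)\ne0$, then conjugating $\gamma$ shows that $\psi([x_\gamma,x_{\gamma'}])=1$ for all $\gamma'\in\Lambda$. The integrand is then a character of $\fv/\Lambda_\fv$, which is nontrivial unless $x_\gamma=0$. So only the identity coset contributes. The dimension formula follows from $L_k^{m-1}(0)=\binom{k+m-1}k$.
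\end{proof}

\section{Differential equations for the Fourier terms}\label{s:ode}

Since $P_\iota$ commutes with $\Delta$, the term $u(y)=f_\iota(\cdot,y)\in\mc T_\iota$ satisfies
\begin{equation}\label{e:ode}
\bigl((y\partial_y)^2-\nu^2-y^2\sS-\tfrac14y^4\sT\bigr)\bigl(y^{-\varrho}u\bigr)=0 .
\end{equation}
Conversely, every $\mc T_\iota$-valued solution is a twist-periodic eigenfunction.

\subsection{Space of all solutions}

\begin{proof}[Proof of Theorem~\ref{t:refined}\textup{(ii)}]
The $\bU^\pm_\iota$ take values in the commutative local algebra generated by $1,\sS,\sT$ on $\mc T_\iota$. It suffices to show that they solve~\eqref{e:ode} and that their eigenvalues have nonzero Wronskian. Indeed, their Wronskian is then invertible in this algebra, so arbitrary initial values are attained in a unique way.

In the non-abelian case, the substitution $z=\frac12by^2$ turns the scalar version of~\eqref{e:ode} into Whittaker's equation for $y^{1-\varrho}u$. This identity persists with $\sB$ in place of $b$. The two Whittaker functions are independent, since $1+\nu$ and $\frac12+\frac\nu2-\kappa$ have positive real parts~\cite[\S13.14]{DLMF}.

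For~\eqref{e:bessel}, let $k_l$ be either $(-y/2)^l\sA^{-l}I_{\nu+l}(y\sA)$ or $(y/2)^l\sA^{-l}K_{\nu+l}(y\sA)$. Put $\mc D=\partial_y^2+y^{-1}\partial_y-\nu^2y^{-2}-\sS$. Bessel's equation and the recurrences~\cite[\S10.29]{DLMF} give
\[
\mc Dk_l=-lk_{l-1},\qquad \tfrac14y^2k_l=\sS k_{l+2}-(\nu+l+1)k_{l+1}.
\]
Comparing the coefficients of the $k_l$, we see that $(\mc D-\frac14y^2\sT)\sum h_lk_l=0$ as soon as
\[
(1-\sT u^2)h'(u)=\sT\bigl((\nu+1)u-\sS u^2\bigr)h(u).
\]
Our $h$ satisfies this equation. Since $h_0=1$ and the other $h_l$ are nilpotent, the eigenvalues of $\bU^\pm_\alpha$ are $y^\varrho I_\nu$ and $y^\varrho K_\nu$, evaluated at $y\sqrt{\ip\alpha\alpha}$. These are independent.

For~\eqref{e:power}, the operator in~\eqref{e:ode} maps $\sum_jc_j(\eta)y^{\eta+2j}$ to $(\eta^2-\nu^2)y^\eta$. So the integrals are solutions by Cauchy's theorem. Their eigenvalues are $y^\varrho\cosh(\nu\log y)$ and $y^\varrho\nu^{-1}\sinh(\nu\log y)$, the latter being $y^\varrho\log y$ for $\nu=0$. These are independent.
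\end{proof}

\subsection{Uniform estimates}
For a solution $u$ of~\eqref{e:ode} and fixed $n\in N$, put $v(y)=y^{1/2-\varrho}R(n)^{-1}u(y)(n)\in V$. Then
\[
v''=Qv,\qquad Q(y)=\sS+\tfrac14y^2\sT+(\nu^2-\tfrac14)y^{-2},
\]
where $\sS$ and $\sT$ are the matrices in~\eqref{e:STab} or~\eqref{e:STnab}.

We use the following \emph{comparison principle}. Suppose that, for some inner product on $V$, the Hermitian part of $Q(y)$ is at least $\omega(y)^2>0$. Let $\phi\ge0$ satisfy $\phi''\le\omega^2\phi$. Then $|v|-\phi$ has no positive local maximum in the interior. Indeed, $|v|''\ge\omega^2|v|$ wherever $v\ne0$.

The $\sE_j$ are simultaneously strictly triangular. By rescaling a triangularizing basis we obtain, for each $\delta>0$, an inner product on $V$ with
\begin{equation}\label{e:adapt}
|\sB-b|\le\delta b\qquad\text{for all }\lambda\in\mc F .
\end{equation}
Passing to this inner product changes norms only by a constant depending on $\delta$.

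\begin{lemma}\label{l:est}
Let $0<y_1<y_2$ and $0<\delta\le\frac13$. Let $u\colon[y_1,y_2]\to\mc T_\iota$ solve~\eqref{e:ode}, and let $\mu=\mu_\iota$ be sufficiently large. Then, with $C$ independent of $\iota$ and $u$,
\begin{equation}\label{e:two}
\|u(y)\|\le Ce^{-(1-\delta)\mu(y-y_1)}\|u(y_1)\|+Ce^{-(1-\delta)\mu(y_2-y)}\|u(y_2)\| .
\end{equation}
For $\iota=(\lambda,k)$ with $\lambda$ fixed, and any subinterval $I$ of length $1/\mu$, we also have
\begin{equation}\label{e:gron}
\|u(y)\|+\mu^{-1}\|u'(y)\|\le Ce^{(1+\delta)\mu\operatorname{dist}(y,I)}\sup_I\|u\| .
\end{equation}
\end{lemma}

\begin{proof}
Use the inner product in~\eqref{e:adapt}. In the non-abelian case, the Hermitian part of $\sB^2$ is nonnegative, so that of $Q$ is at least $(1-\delta)\mu^2-C$. In the abelian case $Q=\mu^2+O(\mu)$. In both cases we may take $\omega=(1-\delta)\mu$ for large $\mu$. Comparison with a sum of two exponentials gives~\eqref{e:two}.

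For fixed $\lambda$ and large $k$ we have $|Q|\le(1+2\delta)\mu^2$. Taylor's formula then gives $\sup_I|v'|\le C\mu\sup_I|v|$. The function $E=\mu^2|v|^2+|v'|^2$ satisfies $|E'|\le2(1+\delta)\mu E$, and~\eqref{e:gron} follows.
\end{proof}

\section{Convergence above the critical height}\label{s:conv}

\begin{proof}[Proof of Theorem~\ref{t:refined}\textup{(iii)--(v)}]
Let $I\subset\R_{>0}$ be a compact interval, and let $b_0>0$ satisfy $2|\xi|/b_0<\min I$. Let $\mc I'$ consist of the abelian indices and the $(\lambda,k)$ with $|\lambda|\ge b_0$. Choose $y_1$ and $\delta$ small and $y_2$ large, so that for some $\varepsilon>0$,
\[
(1-\delta)\min(y-y_1,\,y_2-y)\ge2|\xi|/b_0+2\varepsilon\qquad(y\in I).
\]
Bound $\|f_\iota(\cdot,y_1)\|$ and $\|f_\iota(\cdot,y_2)\|$ by~\eqref{e:norm}, or by $\|P_\alpha\|\le1$, and insert the result into~\eqref{e:two}. This gives
\[
\|f_\iota(\cdot,y)\|\le Ce^{-\varepsilon\mu_\iota}\qquad(\iota\in\mc I',\ y\in I).
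\]
So $\sum_{\iota\in\mc I'}f_\iota$ converges in norm, uniformly on $I$. By Proposition~\ref{p:proj}, its sum is $f-\sum_{\lambda\in\mc F,\,|\lambda|<b_0}\Pi_\lambda f$, since both have the same projections.

If $\min I>y_*$, we can choose $b_0$ with $\mc I'=\mc I$. This proves (iii). In general, finitely many $\lambda$ remain. For each of them, Proposition~\ref{p:norm} shows that $\sum_kr^kf_{\lambda,k}=G_r\Pi_\lambda f$ converges in norm and tends to $\Pi_\lambda f$, uniformly on $I$. Dominated convergence on $\mc I'$ completes the proof of (iv).

Under the hypothesis of (v), the estimate~\eqref{e:two} shows that the terms are $O(e^{-\varepsilon\mu_\iota})$ on each compact subinterval of $(y_0,\infty)$. This proves (v).
\end{proof}

\section{Asymptotic behavior of the Fourier terms}\label{s:growth}

\begin{proof}[Proof of Theorem~\ref{t:growth}]
We use the standard asymptotics of Bessel and Whittaker functions~\cite[\S\S10.40, 13.19]{DLMF}. By Cauchy's estimates on unit discs, the resulting upper bounds also hold for derivatives.

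Exceptional terms therefore grow at most polynomially. For a fixed non-exceptional $\iota$, the endomorphism $\bU^\pm_\iota(y)$ is its eigenvalue times $1+\mathsf N^\pm(y)$, where $\mathsf N^\pm(y)$ is nilpotent and of polynomial growth. Hence $\bU^-_\iota(y)$ and $\bU^+_\iota(y)^{-1}$ decay at least exponentially. Since $P_\iota$ is bounded, (a) gives
\[
\Theta_\iota^+=\bU_\iota^+(y)^{-1}\bigl(f_\iota(\cdot,y)-\bU^-_\iota(y)\Theta^-_\iota\bigr)\longrightarrow0 .
\]
So (a) implies (c). Clearly (b) implies (a). It remains to deduce the decay estimates from (c), as they imply (b).

Let $0<\omega_0<b_*/2$. By~\eqref{e:adapt} with small $\delta$, there is $y_1>y_*$ such that the Hermitian part of $Q(y)$ is at least $\omega_0^2y^2$ for all $y\ge y_1$ and all $(\lambda,k)$. Each $f_{\lambda,k}$ tends to zero at infinity, faster than any power of $y$. Comparison with $e^{-\omega_0y^2/2}$ gives
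\[
\|f_{\lambda,k}(\cdot,y)\|\le Cy^{\varrho-1/2}e^{-\omega_0y^2/2}\|f_{\lambda,k}(\cdot,y_1)\|\qquad(y\ge y_1).
\]
We sum this using Theorem~\ref{t:refined}(iii).

For non-exceptional $\alpha$ put $a=\sqrt{\ip\alpha\alpha}$. Then $\Rea a>0$, and $\Rea a\sim|a|\sim\mu_\alpha$ as $\mu_\alpha\to\infty$. The $h_l$ and $\sA-a$ are polynomially bounded in $|a|$. For $y\ge1$, and uniformly in $\alpha$, the asymptotics of $K_{\nu+l}$ give
\[
|\bU^-_\alpha(y)|\le C(y|a|)^Ce^{-y\Rea a}.
\]
For large $|a|$, a finite Neumann series gives $|\bU^-_\alpha(1)^{-1}|\le C|a|^Ce^{\Rea a}$. Thus all but finitely many terms satisfy
\[
\|f_\alpha(\cdot,y)\|\le C(y|a|)^Ce^{-(y-1)\Rea a}\|f(\cdot,1)\| .
\]
Summing, and using the first bound for the remaining terms, finishes the proof.
\end{proof}

\section{Divergence at and below the critical height}\label{s:div}

Assume $y_*>0$. Fix $\lambda\in\mc F$ with $b=|\lambda|=b_*$, and write $P_k=P_{\lambda,k}$. Let $V^0=\bigcap_j\ker\sE_j$. This is a nonzero invariant subspace, on which $\sB=b$. It consists of the vectors on which $\Lambda_\fz$ acts by scalars. Let $\mc B\subset\mc C_\lambda$ be the closed subspace of $V^0$-valued functions.

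\subsection{Lower bounds for the projections}

\begin{lemma}\label{l:low}
There is $j\in\N$, depending only on $d$ and $m$, such that
\[
\sup_k\,k^je^{-y_*\sqrt{2bk}}\,\ell_k=\infty
\]
for each of the following sequences.
\begin{enumerate}
\item[(a)] $\ell_k$ is the norm of the map $\mc B\to V$, $F\mapsto P_kF(n_1)$, where $n_1\in N$.
\item[(b)] $\ell_k=\bigl\|\sum_{i}\vartheta[\varphi_k;n_i,v_i]\bigr\|$, for finitely many $n_i=(x_i,t_i)\in N$ and $v_i\in V^0$, with $v_1\neq0$ and $x_i-x_1\notin\Lambda_\fv$ for $i\ne1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a) we use the single index $i=1$ and any nonzero $v_1\in V^0$. For small $\tau>0$ put
\[
r=-e^{-\tau},\qquad\beta=\tfrac b4\tanh\tfrac\tau2,\qquad x_0=\xi/\beta .
\]
For $a\in\fv$ let $\phi_a(x)=e^{-\beta|x-a|^2}$ and $H_a=\sum_i\vartheta[\phi_a;n_i,v_i]\in\mc B$. On $V^0$, the kernel $g_r$ is $\phi_0$ times a constant that is at least $(b/4\pi)^m$.

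Write $n_1^{-1}\gamma n_i=(u,t)$. Then $u=0$ only if $i=1$ and $\gamma\in\Lambda_\fz$. The summand of $H_a(n_1(x,0))$ belonging to $(i,\gamma)$ is
\[
e^{-\iu\ip\lambda t}e^{-\frac\iu2\ip{J_\lambda u}x}\phi_a(x-u)\,\chi(\gamma)v_i ,
\]
and $|\chi(\gamma)v_i|\le C(1+|u|)^de^{\ip\xi u}$ by~\eqref{e:R}. Suppose that $a-a'=x_0$. The integral of the scalar factor against $\phi_{a'}$ is a Gaussian integral, of modulus
\[
\Bigl(\frac\pi{2\beta}\Bigr)^m\exp\Bigl(-\frac{|\xi|^2}{2\beta}-\ip\xi u-\frac\beta2|u|^2-\frac{b^2|u|^2}{32\beta}\Bigr).
\]
The points $u$ lie in finitely many cosets of $\Lambda_\fv$. So the terms with $u\ne0$ are negligible as $\beta\to0$, and
\begin{equation}\label{e:pair}
\Bigl|\int_\fv H_a(n_1(x,0))\phi_{a'}(x)\,dx\Bigr|\ge c\,e^{-|\xi|^2/(2\beta)}.
\end{equation}
Next, $\ip\xi x-\beta|x+x_0|^2=-\frac{3|\xi|^2}{4\beta}-\beta|x+\frac12x_0|^2$. Summing the series for $H_{x_0}$ on a compact set, or integrating, we obtain for small $\beta$
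\begin{equation}\label{e:upper}
\|H_{x_0}\|+\int_\fv(1+|x|)^de^{\ip\xi x}\phi_{-x_0}(x)\,dx\le\beta^{-C}e^{-3|\xi|^2/(4\beta)} .
\end{equation}
The exponent $C$ depends only on $d$ and $m$.

In case (a), we have $\sum_ke^{-\tau k}\ell_k\ge|G_rH_{x_0}(n_1)|/\|H_{x_0}\|$. We use~\eqref{e:pair} with $(a,a')=(x_0,0)$, together with~\eqref{e:upper}.

In case (b), formula~\eqref{e:gen} gives $\sum_ke^{-\tau k}\ell_k\ge c\|H_0\|$. We use~\eqref{e:pair} with $(a,a')=(0,-x_0)$. By~\eqref{e:R}, its left hand side is at most $C\|H_0\|$ times the integral in~\eqref{e:upper}.

In both cases we obtain the lower bound $c\beta^Ce^{|\xi|^2/(4\beta)}$. Now $\beta\le b\tau/8$, $\beta\sim b\tau/8$ and $y_*=2|\xi|/b$. Hence, for small $\tau$,
\[
\sum_ke^{-\tau k}\ell_k\ge\tau^{C_0}e^{by_*^2/(2\tau)},
\]
with $C_0>0$ depending only on $d$ and $m$.

Suppose that $\ell_k\le C(1+k)^{-j}e^{y_*\sqrt{2bk}}$ with $j>C_0+1$. Then
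\[
\tau^{C_0}\le C\sum_k(1+k)^{-j}\exp\Bigl(-\bigl(\sqrt{\tau k}-y_*\sqrt{b/(2\tau)}\bigr)^2\Bigr).
\]
The terms with $k\le1/\tau$ contribute $O(e^{-c/\tau})$, and the others contribute $O(\tau^{j-1})$. This is a contradiction as $\tau\to0$.
\end{proof}

\subsection{Twist-periodic eigenfunctions}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
We may assume that $\chi$ is indecomposable. Put $z=\frac12by^2$ and $a=\frac12(m+1+\nu)$, so that $\Rea a>0$. Set
\[
p_y(u)=y^{\varrho+\nu}e^{-z/2}e^{-zu}u^{a-1}(1+u)^{\nu-a},\qquad
w_k(y)=\int_0^\infty p_y(u)\Bigl(\frac u{1+u}\Bigr)^kdu .
\]
By the integral representation of $W$~\cite[\S13.16]{DLMF}, $w_k$ is a constant multiple of $y^{\varrho-1}W_{-k-m/2,\nu/2}(z)$. Laplace's method at $u=\sqrt{k/z}$ gives, for fixed $y$ and $k\to\infty$,
\begin{equation}\label{e:wk}
w_k(y)\sim A(y)\,k^{\nu/2-1/4}e^{-y\sqrt{2bk}},\qquad A(y)\ne0 ;
\end{equation}
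see also~\cite[\S13.8(iii)]{DLMF}. For $F\in\mc B$ define
\[
\mc PF(\cdot,y)=\int_0^\infty p_y(u)\,G_{u/(1+u)}F\,du .
\]
By Proposition~\ref{p:norm}, $\|\mc PF(\cdot,y)\|\le C\|F\|$ locally uniformly in $y$. For $0<r<1$, the series $\mc PG_rF=\sum_kr^kw_kP_kF$ converges locally uniformly, and its terms are eigenfunctions. Letting $r\to1$ shows that $\mc PF\in\mc E_s(\Lambda,\chi)$.

Take $j$ from Lemma~\ref{l:low} and let $f=\sS^{j+1}\mc PF$. As $\sS$ commutes with $\Delta$ and with left translations, $f\in\mc E_s(\Lambda,\chi)$. Its only nonzero Fourier terms are
\[
f_{\lambda,k}(n,y)=\bigl((2k+m)b\bigr)^{j+1}w_k(y)P_kF(n).
\]
By Theorem~\ref{t:growth}, $f$ has the asserted decay.

Fix $(n,y)$ with $y\le y_*$. By~\eqref{e:wk}, $\Rea\nu\ge0$ and Lemma~\ref{l:low}(a), the maps $F\mapsto f_{\lambda,k}(n,y)$ have unbounded norms. By the Banach--Steinhaus theorem, $\sup_k|f_{\lambda,k}(n,y)|=\infty$ for all $F$ in a dense $G_\delta$ subset of $\mc B$. We may enlarge $D$ to a countable dense subset of $N\times(0,y_*]$. Baire's theorem then provides one $F$ that works at every point of $D$. Finally, the set of points at which a sequence of continuous functions is unbounded is a $G_\delta$ set.
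\end{proof}

\subsection{Automorphic eigenfunctions}
We need the theorem of Malgrange and Lax~\cite[Chapitre~III]{Mal}. Let $\mc D$ be an elliptic operator with analytic coefficients on a vector bundle over a connected non-compact analytic manifold. Then $\mc D$ is surjective on distributional sections. Moreover, suppose that a closed set has no compact component. Then every solution of $\mc Du=0$ on its complement is there a locally uniform limit of global solutions.

We apply this to $\mc D=\Delta-s(2\varrho-s)$ on the flat bundle over $\Gamma\backslash\X$ defined by $\chi$. If $\Gamma$ has torsion, we apply it to a torsion-free normal subgroup of finite index and average over the quotient group.

We also use the standard structure of cusps~\cite{GR}. The subgroup $\Gamma_\infty\subset\Gamma$ preserving the height $y$ contains $\Lambda$ as a normal subgroup of finite index. It acts on $N$ by translations composed with orthogonal automorphisms. The induced action on $\fv$ is by Euclidean motions and has kernel $\Lambda_\fz$. For some $Y$, the horoball $\{y>Y\}$ is disjoint from its translates under $\Gamma\setminus\Gamma_\infty$.

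\begin{proof}[Proof of Theorem~\ref{t:auto}]
Decompose $\chi|_\Lambda$, and let $\pr$ be the projection onto an indecomposable summand with critical height $y_*$. The symbols $\lambda$, $P_k$ and $V^0$ refer to this summand. We write $\mu=\mu_{\lambda,k}$.

It suffices to show that the seminorms $f\mapsto\|P_k\pr f(\cdot,y_*)\|$ on $\mc E_s(\Gamma,\chi)$ are not equicontinuous. By Banach--Steinhaus they are then unbounded on a dense $G_\delta$ set. For $f$ in this set, the terms are also unbounded at each $y<y_*$, by~\eqref{e:two} on $[y,3y_*]$ and Theorem~\ref{t:refined}(iii). So suppose, to the contrary, that for some compact $K\subset\X$,
\begin{equation}\label{e:equi}
\|P_k\pr f(\cdot,y_*)\|\le C\sup_K|f|\qquad(k\in\N_0,\ f\in\mc E_s(\Gamma,\chi)).
\end{equation}
We may assume that $\Lambda K$ contains $N\times\{y_*\}$.

\emph{Step 1: choice of a pole.}
Choose $z_0\in\X$ of height greater than $Y$, $5y_*$, $Y^2/y_*$ and all heights on $\Gamma K$. The functions $y\circ\gamma$, $\gamma\in\Gamma_\infty\backslash\Gamma$, are distinct and analytic. By avoiding countably many nowhere dense sets, we can therefore arrange the following:
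\begin{itemize}
\item the heights $y(\gamma z_0)$, $\gamma\in\Gamma_\infty\backslash\Gamma$, are pairwise distinct;
\item no $\gamma z_0$ has an $\fv$-coordinate that is fixed by an element of $\Gamma_\infty\setminus\Lambda_\fz$.
\end{itemize}
For $\gamma\notin\Gamma_\infty$, disjointness of the horoballs gives $y(\gamma z_0)\le Y^2/y(z_0)<y_*$. By discreteness, these heights accumulate only at $0$. Let $z'=(n',y')$ be a highest point of $\Gamma z_0\setminus\Gamma_\infty z_0$. Choose $y''\in(0,y')$ above all heights in $\Gamma z_0$ that are smaller than $y'$.

Fix a nonzero $v\in V^0$. By the theorem of Malgrange and Lax there is a $(\Gamma,\chi)$-equivariant distribution $g$ with
\[
\mc Dg=\sum_{\gamma\in\Gamma}\delta_{\gamma z'}\,\chi(\gamma)v .
\]
Remove from $\X$ the $\Gamma$-translates of the upward vertical ray starting at $z_0$. The remaining set contains $K$, and on it $g$ is a locally uniform limit of elements of $\mc E_s(\Gamma,\chi)$. Put $u_k(y)=P_k\pr g(\cdot,y)$. Then~\eqref{e:equi} shows that $\|u_k(y_*)\|$ is bounded in $k$.

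\emph{Step 2: a jump.}
In the region $y''\le y\le5y_*$, the poles of $g$ lie in $\Gamma_\infty z'$. Let $\gamma_1=1,\gamma_2,\dots$ represent the finite set $\Lambda\backslash\Gamma_\infty$. Put $n_i=\gamma_in'$ and $v_i=\pr\chi(\gamma_i)v$. Since $\Gamma_\infty$ normalizes $\Lambda_\fz$, the latter acts on $v_i$ by scalars, so $v_i\in V^0$. By the choice of $z_0$, the hypotheses of Lemma~\ref{l:low}(b) hold.

The operator $P_k$ has the smooth kernel~\eqref{e:kernel}, so it extends to distributions and still commutes with $\sS$ and $\sT$. Hence $u_k$ solves~\eqref{e:ode} on $[y'',5y_*]$, apart from a Dirac source at $y'$. It is continuous at $y'$, and
\[
u_k'(y'+)-u_k'(y'-)=A\,\Theta_k,\qquad\Theta_k=\sum_i\vartheta[\varphi_k;n_i,v_i],
\]
where $A\ne0$ is independent of $k$.

\emph{Step 3: the jump is too small.}
Let $k$ be large. At any fixed height that carries no pole,~\eqref{e:norm} gives $\|u_k\|\le C\mu^Ce^{y_*\mu}$. By~\eqref{e:two} on $[y_*,5y_*]$, the sequence $\|u_k(3y_*)\|$ is therefore bounded. By~\eqref{e:two} again, $u_k$ is bounded on $[y_*,3y_*]$, uniformly in $k$. Now~\eqref{e:gron} on $[y',3y_*]$ yields
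\[
\|u_k(y')\|+\mu^{-1}\|u_k'(y'+)\|\le Ce^{(1+\delta)(y_*-y')\mu}.
\]
On $[y'',y']$, we use~\eqref{e:two} to bound $u_k$ on $[y'-1/\mu,y']$, and then~\eqref{e:gron} to bound $u_k'(y'-)$. Altogether,
\[
\|\Theta_k\|\le C\mu^C\Bigl(e^{(1+\delta)(y_*-y')\mu}+e^{(y_*-(1-\delta)(y'-y''))\mu}\Bigr).
\]
For small $\delta$, this is $O(e^{(y_*-\varepsilon)\mu})$ with some $\varepsilon>0$. Since $\mu=\sqrt{2bk}+O(1)$, this contradicts Lemma~\ref{l:low}(b).
\end{proof}

\end{document}
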